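\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Problem}

\newcommand{\RB}{\mathbf{RB}}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Idl}{\operatorname{Idl}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Down}{\mathord{\Downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Disc}{\mathsf{Disc}}

\journal{Preprint}

\begin{document}

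\begin{frontmatter}

\title{A universal test domain for the continuity of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one countably based algebraic domain $T$ such that a domain $D$ of any cardinality is an RB-domain if and only if $[D\to T]$ is continuous, or merely meet-continuous. The same $T$ decides, for an arbitrary topological space $X$, whether $[X\to E]$ is continuous for all domains $E$. For Hausdorff $X$ this happens exactly when $X$ is compact and has Haver's property~C. The size of $T$ is optimal: every test domain has at least continuum many elements, and the least weight of a Lawson-compact test domain is the dominating number~$\mathfrak d$. Dually, a Lawson-compact domain $E$ is an RB-domain if and only if $[D\to E]$ is continuous for every Lawson-compact domain $D$. This gives a negative answer to a problem of Chen.
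\end{abstract}

\end{frontmatter}

\section{Introduction}

The continuous maps from a topological space $X$ to a domain $E$ form a dcpo $[X\to E]$. Deciding when this dcpo is again a domain underlies Jung's classification of Cartesian closed categories of domains \cite{AJ,Jung}. Lawson and Xu \cite{LX} asked for the largest class of targets that goes with a given class of sources, for small classes that already determine the answer, and for the analogous results with sources and targets exchanged.

We study the case in which all domains are allowed as targets. By a theorem of Miao, Luan, Liu and Li (see \cite[Section~2]{Chen}), all function spaces out of an RB-domain are continuous. Chen \cite[Theorem~3.9]{Chen} proved the converse for domains $D$, using a target $A_D$ built from $D$. He obtained a fixed target $A_\omega$ when $D$ is countably based \cite[Theorem~3.13]{Chen}. He, Li, Zhou and Zhou \cite{HLZZ} then showed that it is enough for $[D\to A]$ to be meet-continuous for all algebraic domains $A$. Luan and Li \cite{LL} showed that Lawson-compact targets distinguish the RB-domains among the FS-domains. Outside the countably based case, all these results use targets that vary with the source.

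Our main result, Theorem~\ref{thm:main}, gives a fixed target and makes no assumption on the source. There is a countably based algebraic domain $T$ such that, for every topological space $X$,
\[
 [X\to T]\text{ is continuous}
 \quad\Longleftrightarrow\quad
 [X\to E]\text{ is continuous for every domain }E.
\]
The theorem also describes these spaces by finite-image approximation. For every domain $D$ it yields
\[
 D\in\RB
 \quad\Longleftrightarrow\quad
 [D\to T]\text{ is continuous}
 \quad\Longleftrightarrow\quad
 [D\to T]\text{ is meet-continuous}.
\]
Among Hausdorff spaces, the role of the RB-domains is played by the compact spaces with property~C (Theorem~\ref{thm:hausdorff}). Thus $[0,1]^n$ passes the test and the Hilbert cube does not.

We then determine how small a test domain can be. Shen, Ho, Xi and Zhao \cite{SHXZ} proved that the function space from an FS-domain to Plotkin's tie is continuous. Theorem~\ref{thm:small} extends this to every target with fewer than $\mathfrak c=2^{\aleph_0}$ elements, so $T$ has the least possible cardinality as well as the least possible weight. A test domain can also be chosen Lawson compact, but then it cannot be countably based: its least possible weight is exactly the dominating number $\mathfrak d$ (Theorem~\ref{thm:d}).

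Finally, Theorem~\ref{thm:dual} recognizes RB-domains from their incoming function spaces. It implies that the function space from a coherent domain to a pointed FS-domain need not be continuous. This answers \cite[Problem~1]{Chen}, and also the half of \cite[Question~8.1]{SHXZ} that concerns FS targets; the other half was answered in \cite{LL}.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{AJ,G}. A \emph{domain} is a nonempty continuous dcpo, not necessarily pointed, and carries its Scott topology unless the Lawson topology is named. Its \emph{weight} is the least cardinality of a basis. We put $\Up u=\{x:u\ll x\}$ and $\Down x=\{u:u\ll x\}$. We write $\Idl(Q)$ for the ideal completion of a poset $Q$ and identify $q\in Q$ with its principal ideal. Retracts are Scott-continuous retracts. For $t$ in a domain $E$, the map $\tau_t$ that fixes $\down t$ and sends all other points to $t$ is a retraction onto $\down t$.

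Spaces are nonempty and satisfy no separation axiom. A space $X$ is \emph{core compact} if its lattice $\mathcal O(X)$ of open sets is continuous. We call $X$ \emph{stable} if it is compact and core compact, and $V_1\ll U_1$, $V_2\ll U_2$ in $\mathcal O(X)$ imply $V_1\cap V_2\ll U_1\cap U_2$. A map $g:X\to E$ with finite image is continuous if and only if each $x$ has a neighbourhood on which $g\geq g(x)$. We use this criterion without further mention.

\begin{definition}
A map $\delta\in[D\to D]$ is \emph{finitely separated} if there is a finite set $M_\delta$ such that each $x$ satisfies $\delta(x)\leq m\leq x$ for some $m\in M_\delta$. It is a \emph{deflation} if $\delta\leq\id_D$ and its image is finite. A domain $D$ is an \emph{FS-domain} (an \emph{RB-domain}) if $\id_D$ is a directed supremum of finitely separated maps (of deflations). A dcpo is \emph{meet-continuous} if, whenever $\mathcal D$ is directed and $x\leq\bigvee\mathcal D$, every open neighbourhood of $x$ meets $\down x\cap\down\mathcal D$.
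\end{definition}

\begin{proposition}\label{prop:facts}
The following facts are known.
\begin{enumerate}
\item Domains are sober, core compact and meet-continuous. Open sets of a domain satisfy $V\ll U$ if and only if $V\subseteq\up G\subseteq U$ for some finite $G$ \cite{G}.
\item A domain is Lawson compact if and only if it is stable, and then every set $\up a\cap\up b$ is compact. FS-domains are Lawson compact. The domain $\Idl(Q)$ is Lawson compact if and only if the upper bounds of each finite, possibly empty, subset of $Q$ form a set $\up G$ with $G$ finite \cite[Section~III-5]{G}, \cite[Section~4.2]{AJ}.
\item Continuity and meet-continuity pass to retracts \cite{G}, \cite[Section~2]{HLZZ}.
\item The domain $\Disc$ of closed disks in the plane is a pointed FS-domain \cite[Section~4.2.2]{AJ} and is not an RB-domain \cite{CKL}.
\item The function space from a Lawson-compact domain to an RB-domain is an RB-domain \cite{LL}; for pointed targets see \cite{XXL}.
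\end{enumerate}
\end{proposition}

If $E'$ is a retract of $E$, then $[X\to E']$ is a retract of $[X\to E]$. All our continuity proofs rest on the next notion.

\begin{definition}
Let $X$ be core compact, $E$ a domain and $f\in[X\to E]$. A \emph{requirement} for $f$ is a pair $(V,u)$ with $u\in E$ and $V\ll f^{-1}(\Up u)$ in $\mathcal O(X)$. Let $Y\subseteq X$ and $g:Y\to E$.
\begin{enumerate}
\item The map $g$ \emph{meets} $(V,u)$ if $g\geq u$ on $V\cap Y$.
\item We write $g\prec f$ if $g$ is continuous with finite image and, for each value $u$ of $g$, there is a requirement $(V,u)$ with $g^{-1}(u)\subseteq V$.
\item The set $Y$ is \emph{tame} for $f$ if every finite set of requirements is met by some $g\prec f$ defined on $Y$. The map $f$ is \emph{tame} if $X$ is tame for $f$.
\end{enumerate}
\end{definition}

Subsets of tame sets are tame. If $(V,u)$ and $(V',u)$ are requirements, so is $(V\cup V',u)$. If $u\ll f(x)$, then core compactness gives a requirement $(V,u)$ with $x\in V$.

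\begin{lemma}\label{lem:tame}
If $f$ is tame, the maps $g\prec f$ defined on $X$ form a directed subset of $\Down f$ with supremum $f$. Hence $[X\to E]$ is continuous if all its members are tame, and a domain whose identity is tame is an RB-domain.
\end{lemma}

\begin{proof}
Let $g\prec f$, and let $(f_j)$ be directed with $f\leq\bigvee_jf_j$. The finitely many requirements $(V,u)$ that witness $g\prec f$ satisfy $V\subseteq f_j^{-1}(\Up u)$ for large $j$, and then $g\leq f_j$. Thus $g\ll f$. A map meeting the witnessing requirements of $g_1$ and $g_2$ lies above both, which gives directedness. If $u\ll f(x)$, some $g\prec f$ meets a requirement $(V,u)$ with $x\in V$. So the supremum is $f$.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $X$ be core compact, $R$ a finite set of requirements for $f\in[X\to E]$, and $(f_j)$ a directed family with $f\leq\bigvee_jf_j$. Then some $f_j$ meets $R$. If $[X\to E]$ is meet-continuous, then $R$ is met by a continuous map lying below $f$ and below some $f_j$.
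\end{lemma}

\begin{proof}
The map $h\mapsto h^{-1}(\Up u)$ is Scott continuous into the continuous lattice $\mathcal O(X)$. Therefore
\[
\{h:V\ll h^{-1}(\Up u)\text{ for all }(V,u)\in R\}
\]
is an open neighbourhood of $f$. All its members meet $R$.
\end{proof}

\section{Function-space characterization by a single target}\label{sec:main}

We first build $T$. We then show that any finite approximation problem on a stable space can be coded by a map into $T$. Meet-continuity solves the coded problem through a comparison with constant maps. That comparison is the device used in \cite{Chen,SHXZ,HLZZ}; the new point is that one countable poset codes all problems.

\subsection{The test domain}

Define countable sets $P_k$ recursively. Their elements are pairs $p=(S,n)$; we write $\partial p=S$ and call $n\in\N$ the \emph{label} of $p$. A nonempty finite set $S\subseteq P_k$ is \emph{admissible} if some $s\in S$ satisfies $\partial s'\subseteq\partial s$ for all $s'\in S$. Put
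\[
 P_0=\{(\varnothing,n):n\in\N\},\qquad
 P_{k+1}=\{(S,n):S\subseteq P_k\text{ admissible},\ n\in\N\}.
\]
Order $P=\bigcup_kP_k$ by the relations $s<p$ for $s\in\partial p$. Every principal ideal of $P$ is finite. Elements of $P_k$ have \emph{level} $k$, and $P_{\leq k}=P_0\cup\dots\cup P_k$. For $Q\subseteq P$, write $Q_k=Q\cap P_k$.

For $\varphi\in\N^\N$, let $P^\varphi$ consist of those $p$ such that, for all $k$, every $q\leq p$ of level $k$ has label at most $\varphi(k)$. This is a lower set with finite levels. Let $\Lambda=\{\ell,r,\top\}$, where $\ell$ and $r$ are incomparable and lie below $\top$. Writing $(-)_\bot$ for the addition of a least element, define
\[
 T_\varphi=\Idl(P^\varphi)_\bot,\qquad T=\Lambda\times\Idl(P)_\bot .
\]
These are countably based algebraic domains.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item Every upper bound of a set $A\subseteq P_{\leq k}$ lies above an upper bound of $A$ of level at most $k+1$.
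\item Each $P^\varphi$ has a cofinal chain $t_0<t_1<\cdots$.
\item Each $T_\varphi$ is Lawson compact and is a retract of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ be an upper bound of level $m\geq k+2$, and let $s$ witness that $\partial p$ is admissible. Each $a\in A$ lies below a member of $\partial s'$ for some $s'\in\partial p$, and hence below $s$. So $s$ is an upper bound of level $m-1$. Repeat this step.

(ii) Put $t_0=(\varnothing,0)$ and $t_{k+1}=(P^\varphi_k,0)$. By induction $t_k\in P^\varphi_k$, and $t_k$ witnesses that $P^\varphi_k$ is admissible.

(iii) Lawson compactness follows from (i), the finiteness of the levels and Proposition~\ref{prop:facts}(ii). By (ii), $P^\varphi$ is an ideal of $P$, so $T_\varphi$ is a principal ideal of $\Idl(P)_\bot$.
\end{proof}

Let $Q\subseteq P^\varphi$ be a lower set. A family $(O_q)_{q\in Q}$ of open subsets of $X$ is \emph{branching} if
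\[
 \bigcup_{q\in Q_0}O_q=X,\qquad
 \bigcup_{q\in Q,\ \partial q=S}O_q=\bigcap_{s\in S}O_s
 \quad\text{for every admissible }S\subseteq Q.
\]

\begin{lemma}\label{lem:branch}
For a branching family, $F(x)=\{q\in Q:x\in O_q\}$ defines a continuous map $F:X\to\Idl(Q)$ with $F^{-1}(\up q)=O_q$.
\end{lemma}

\begin{proof}
The set $F(x)$ is a lower set. Put $S_k=F(x)\cap P_k$. Then $S_0$ is nonempty, hence admissible. If $S_k$ is admissible, there is $q_{k+1}\in S_{k+1}$ with $\partial q_{k+1}=S_k$, and this element witnesses that $S_{k+1}$ is admissible. The elements $q_k$ form a cofinal chain in $F(x)$, so $F(x)$ is an ideal. The formula for $F^{-1}(\up q)$ is immediate and gives continuity.
\end{proof}

The next lemma is related to the theorem of Luan and Li \cite{LL} that every Lawson-compact domain is a retract of a Lawson-compact algebraic domain. By treating finitely many requirements at a time, we stay inside the countable poset $P$.

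\begin{lemma}\label{lem:code}
Let $X$ be stable, $E$ a domain, and $R$ a finite set of requirements for $f\in[X\to E]$. There are $\varphi\in\N^\N$, a lower set $Q\subseteq P^\varphi$, a monotone map $e:Q\to E$, a branching family $(O_q)_{q\in Q}$ of nonempty open sets, and open sets $V_p\ll O_p$ for $p\in Q_0$, with the following properties.
\begin{enumerate}
\item Each $(O_q,e(q))$ is a requirement for $f$.
\item The sets $V_p$ cover $X$, and $V\subseteq\bigcup\{V_p:u\ll e(p)\}$ for every $(V,u)\in R$.
\item Suppose that $h:X\to Q\subseteq\Idl(Q)$ is continuous with finite image, that $x\in O_{h(x)}$ for all $x$, and that $h\geq p$ on $V_p$ for all $p\in Q_0$. Then $e\circ h\prec f$, and $e\circ h$ meets $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolation, $f^{-1}(\Up u)$ is covered by the sets $W$ that occur in requirements $(W,w)$ with $u\ll w$. For each $(V,u)\in R$, choose finitely many such requirements whose sets cover $V$. Choose also finitely many requirements whose sets cover $X$. Discard those with empty sets, and list the rest as $(V_p,e(p))$, where $p$ runs through a finite set $Q_0\subseteq P_0$. Then (ii) holds. Interpolate $V_p\ll O_p\ll f^{-1}(\Up e(p))$.

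Suppose that the finite set $Q_k$ has been constructed and satisfies (i). For each admissible $S\subseteq Q_k$, stability gives
\[
 O_S:=\bigcap_{s\in S}O_s\ \ll\ \bigcap_{s\in S}f^{-1}(\Up e(s)).
\]
Since $\Down f(x)$ is directed, each point $x$ of the right side lies in the set $W$ of a requirement $(W,w)$ with $w\geq e(s)$ for all $s\in S$. Choose finitely many such requirements $(W_n,w_n)$ whose sets cover $O_S$ and all intersect $O_S$. Put the elements $(S,n)$ into $Q_{k+1}$, with
\[
 O_{(S,n)}=O_S\cap W_n,\qquad e(S,n)=w_n .
\]
The lower set $Q=\bigcup_kQ_k$ has finite levels, so it lies in some $P^\varphi$. The family is branching, $e$ is monotone, and (i) holds.

In (iii), the map $e\circ h$ is continuous with finite image and meets $R$ by (ii). Its fibre over $u$ is covered by finitely many sets $O_q$ with $e(q)=u$. Hence $e\circ h\prec f$ by (i).
\end{proof}

A set $\Phi\subseteq\N^\N$ is \emph{dominating} if every function in $\N^\N$ is pointwise below a member of $\Phi$.

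\begin{proposition}\label{prop:criterion}
Let $\Phi$ be dominating, and let $Z$ be a domain that has $\Lambda$ and all $T_\varphi$, $\varphi\in\Phi$, as retracts. If $X$ is core compact and $[X\to Z]$ is meet-continuous, then $X$ is stable and every continuous map from $X$ to a domain is tame.
\end{proposition}

\begin{proof}
The dcpos $[X\to\Lambda]$ and $[X\to T_\varphi]$, $\varphi\in\Phi$, are meet-continuous. To prove stability we adapt Jung's arguments \cite[Lemmas~4.3.1 and~4.3.6]{AJ}; compare \cite{JJL}.

Let $(U_j)$ be a directed open cover of $X$. Let $f_j:X\to\Lambda$ be $\top$ on $U_j$ and $r$ elsewhere. The constant map $\ell$ lies below $\bigvee_jf_j$, so it has a common lower bound with some $f_j$. This forces $U_j=X$. Thus $X$ is compact.

Next let $V_i\ll U_i$ for $i=1,2$, and let $(W_j)$ be a directed open cover of $U_1\cap U_2$. Choose $\varphi\in\Phi$ with $\varphi\geq1$. In $T_\varphi$ consider
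\[
 a=(\varnothing,0),\quad b=(\varnothing,1),\quad c=(\{a,b\},0),\quad d=(\{a,b\},1).
\]
Let $f$ be $c$ on $U_1\cap U_2$, $a$ on $U_1\setminus U_2$, $b$ on $U_2\setminus U_1$, and $\bot$ elsewhere. Let $f_j$ be the top of $T_\varphi$ on $W_j$, and $d$ elsewhere. Then $f\leq\bigvee_jf_j$. Lemma~\ref{lem:meet} gives $j$ and $h\leq f,f_j$ meeting $(V_1,a)$ and $(V_2,b)$. On $V_1\cap V_2$ we have $a,b\leq h\leq c$, so $h=c\nleq d$ there. Hence $V_1\cap V_2\subseteq W_j$, and $X$ is stable.

Finally, let $R$ be a finite set of requirements for a continuous map $f$ from $X$ to a domain. Apply Lemma~\ref{lem:code}, enlarging $\varphi$ so that $\varphi\in\Phi$. Regard the map $F$ of Lemma~\ref{lem:branch} as a map into $T_\varphi$. The pairs $(V_p,p)$, $p\in Q_0$, are requirements for $F$, and $F$ lies below the supremum of the constant maps $t_k$. By Lemma~\ref{lem:meet}, these requirements are met by a continuous $h$ with $h\leq F$ and $h\leq t_k$ for some $k$. Since $\down t_k$ is finite, $h$ has finite image and its values are $\bot$ or principal ideals. The value $\bot$ does not occur, because the sets $V_p$ cover $X$. As $h\leq F$, we have $h(x)\in Q$ and $x\in O_{h(x)}$. Now Lemma~\ref{lem:code}(iii) applies.
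\end{proof}

\begin{theorem}\label{thm:main}
For every topological space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $[X\to E]$ is continuous for every domain $E$;
\item $[X\to T]$ is continuous;
\item $X$ is core compact and $[X\to T]$ is meet-continuous;
\item $X$ is stable, and every continuous map from $X$ to a domain is a directed supremum of continuous maps with finite image.
\end{enumerate}
When they hold, every continuous map from $X$ to a domain is tame. If $X$ is a domain, they hold if and only if $X$ is an RB-domain.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). The two-element chain is a retract of $T$, so $\mathcal O(X)$ is a retract of $[X\to T]$; hence (ii) implies (iii). By Proposition~\ref{prop:criterion} with $\Phi=\N^\N$ and Lemma~\ref{lem:tame}, condition (iii) implies the tameness assertion and (iv).

Assume (iv). Given $f$ and a finite set $R$ of requirements, apply Lemmas~\ref{lem:code} and~\ref{lem:branch}. By (iv) and Lemma~\ref{lem:meet}, some continuous $h'\leq F$ with finite image meets all $(V_p,p)$. List its values $I_1,\dots,I_m$ so that $I_i\subseteq I_j$ implies $i\leq j$. Recursively choose $q_j\in I_j$ above the finite set $I_j\cap Q_0$ and above all $q_i$ with $I_i\subsetneq I_j$. Replacing each value $I_j$ by $q_j$ produces a map $h$ as in Lemma~\ref{lem:code}(iii). So $f$ is tame, and (i) follows from Lemma~\ref{lem:tame}.

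If $X$ is a domain satisfying these conditions, then $\id_X$ is tame and $X$ is an RB-domain. Conversely, an RB-domain is stable, and $f=\bigvee_\delta f\circ\delta$ for a directed family of deflations $\delta$. Thus it satisfies (iv).
\end{proof}

\begin{remark}
Proposition~\ref{prop:criterion} also applies to Chen's domain $A_\omega=U_\omega\times\Lambda$, so the countability hypothesis in \cite[Theorem~3.13]{Chen} can be deleted. Indeed, in the notation of \cite[Section~3.2]{Chen}, let $B$ be a countable basis of $T_\varphi$. Send $\bot_P$ to $\bot$, each $B$-admissible rooted order $\alpha$ to $b_{t_\alpha}$, and all other elements of $P_\omega$ to the top of $T_\varphi$. This map is monotone, and its continuous extension is a left inverse of $Q_B:T_\varphi\to U_\omega$.
\end{remark}

\subsection{Hausdorff sources}

A space has \emph{property C} \cite{Haver,AG} if, for every sequence $(\mathcal U_k)$ of open covers, there are families $\mathcal V_k$ of pairwise disjoint open sets such that each member of $\mathcal V_k$ lies in a member of $\mathcal U_k$ and $\bigcup_k\mathcal V_k$ is a cover. Finite-dimensional compact metric spaces have property~C, and the Hilbert cube does not \cite{AG}. The following theorem was suggested by Uspenskij's description of property~C through continuous selections \cite{Usp}.

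\begin{theorem}\label{thm:hausdorff}
A Hausdorff space $X$ satisfies the conditions of Theorem~\ref{thm:main} if and only if it is compact and has property~C.
\end{theorem}

\begin{proof}
Suppose that the conditions hold. Then $X$ is compact, so it suffices to consider finite open covers $\mathcal U_k=\{U_{k,n}:n\leq\varphi(k)\}$. For $p=(S,n)\in P^\varphi_k$, put
\[
 O_p=U_{k,n}\cap\bigcap_{s\in S}O_s.
\]
This family is branching. Its map $F$ is tame, so there is $h\prec F$ on $X$. Each value of $h$ is way below an ideal, hence finite and principal. Thus $h$ maps $X$ into some $P^\varphi\cap P_{\leq N}$, and $x\in O_{h(x)}$.

We construct $\mathcal V_0,\dots,\mathcal V_N$ so that $\mathcal V_0\cup\dots\cup\mathcal V_k$ covers $h^{-1}(P_{\leq k})$. Let $G$ be the open set covered before stage $k$. For $p=(S,n)\in P^\varphi_k$, the set
\[
 h^{-1}(p)\setminus G=h^{-1}(\down p)\setminus G
\]
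is closed and lies in $U_{k,n}$. These finitely many closed sets are pairwise disjoint. By normality they have pairwise disjoint open neighbourhoods inside the respective sets $U_{k,n}$, and these form $\mathcal V_k$.

Conversely, let $X$ be compact with property~C. Then $V\ll U$ means $\overline V\subseteq U$. Let $R_0$ be a finite set of requirements for $f\in[X\to E]$. We choose finite sets $R_1,R_2,\dots$ of requirements such that the sets occurring in each $R_k$, $k\geq1$, cover $X$, and
\begin{equation}\label{eq:chain}
 (V,u)\in R_i,\quad (W,w)\in R_k,\quad i<k,\quad V\cap W\neq\varnothing
 \quad\Longrightarrow\quad u\leq w.
\end{equation}
To obtain $R_k$, fix $x$. The earlier requirements $(V,u)$ with $x\in\overline V$ satisfy $u\ll f(x)$, so some $w\ll f(x)$ lies above all these $u$. Choose a requirement $(W,w)$ with $x\in W$ such that $W$ misses the other earlier sets $\overline V$. Then pass to a finite subcover.

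Property~C and compactness give finite disjoint families $\mathcal V_1,\dots,\mathcal V_N$ that refine these covers and together cover $X$. Assign to each $V'\in\mathcal V_k$ an element $w$ such that $V'\subseteq W$ for some $(W,w)\in R_k$. By \eqref{eq:chain}, the elements assigned to the sets containing a point $x$ form a chain. Let $g(x)$ be its greatest element. Then $g$ is continuous, $g\prec f$, and $g$ meets $R_0$ by \eqref{eq:chain}. Lemma~\ref{lem:tame} completes the proof.
\end{proof}

\section{The size of test domains}\label{sec:size}

Call a domain $Z$ a \emph{test domain} if every domain $D$ with $[D\to Z]$ continuous is an RB-domain. To bound test domains from below, we must show that function spaces from certain non-RB domains into all small targets are continuous.

\subsection{The least cardinality}

In this subsection $D$ is an FS-domain, $E$ is a domain and $f\in[D\to E]$. Fix a directed family $\Delta$ of finitely separated maps with supremum $\id_D$. Tameness refers to $f$.

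A set $Y=O\cap C$, with $O$ open and $C$ closed, is \emph{locally closed}. Such a set is order convex. If $K\subseteq Y$ is compact, then $\delta(K)\subseteq Y$ for all sufficiently large $\delta\in\Delta$, since the sets $\delta^{-1}(O)$ increase to $O$ and $\delta\leq\id_D$. We call a locally closed set \emph{good} if all its compact subsets are tame, and \emph{bad} otherwise. Locally closed subsets of good sets are good.

\begin{lemma}\label{lem:glue}
Let $K\subseteq D$. Suppose that for all sufficiently large $\delta\in\Delta$ there is a closed set $C_\delta$ such that $\delta(K\cap C_\delta)$ and $K\setminus C_\delta$ are tame. Then $K$ is tame.
\end{lemma}

\begin{proof}
Let $R$ be a finite set of requirements. For $(V,u)\in R$, interpolate $V\ll V^+\ll f^{-1}(\Up u)$. Take $\delta$ so large that the hypothesis applies and $\delta(V)\subseteq V^+$ for all these $V$. Choose $g_0\prec f$ on $\delta(K\cap C_\delta)$ meeting all $(V^+,u)$. Let $(W_w,w)$ be requirements witnessing $g_0\prec f$. Choose $g_1\prec f$ on $K\setminus C_\delta$ meeting $R$ and all $(W_w,w)$.

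Let $g$ be $g_0\circ\delta$ on $K\cap C_\delta$ and $g_1$ on $K\setminus C_\delta$. Then $g$ meets $R$, and it is continuous at the points of the relatively open set $K\setminus C_\delta$. Let $x\in K\cap C_\delta$ and $w=g(x)$. Then $\delta(x)\in W_w$, so $x\in W_w$. This gives the condition on the fibres of $g$. It also gives continuity at $x$, because $g_0\circ\delta\geq w$ near $x$ in $K\cap C_\delta$, while $g_1\geq w$ on $W_w\cap(K\setminus C_\delta)$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $Y$ be locally closed.
\begin{enumerate}
\item If $U$ is open and $Y\cap U$ and $Y\setminus U$ are good, then $Y$ is good.
\item The closed sets $C$ with $Y\cap C$ good are closed under finite unions.
\item The open sets $U$ with $Y\cap U$ good are closed under arbitrary unions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K\subseteq Y$ be compact, let $\delta(K)\subseteq Y$, and put $C_\delta=D\setminus\delta^{-1}(U)$. Then $\delta(K\cap C_\delta)$ is a compact subset of $Y\setminus U$, so it is tame. If $x\in K\setminus C_\delta$ and $\delta(x)\leq m\leq x$ with $m\in M_\delta$, then $m\in Y\cap U$ by convexity. Hence $K\setminus C_\delta$ lies in the compact subset $Y\cap\up(M_\delta\cap Y\cap U)$ of $Y\cap U$, and is tame. Apply Lemma~\ref{lem:glue}.

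Part (i) gives (ii), and also (iii) for finite unions. A compact set covered by open sets is covered by finitely many of them, so (iii) follows.
\end{proof}

\begin{lemma}\label{lem:split}
Every bad set $Y$ has two bad subsets with disjoint images under $f$.
\end{lemma}

\begin{proof}
Suppose not. Let $G_0$ be the union of all open $G\subseteq E$ for which $Y\cap f^{-1}(G)$ is good, and put $H=E\setminus G_0$. By Lemma~\ref{lem:good}(iii) and (i), the set $Y'=Y\cap f^{-1}(H)$ is bad. In particular $H\neq\varnothing$. If $H'\subsetneq H$ is closed, then $Y\cap f^{-1}(E\setminus H')$ is bad, so our assumption makes $Y\cap f^{-1}(H')$ good. By Lemma~\ref{lem:good}(ii), $H$ is irreducible. Thus $H=\down z$ for some $z$, by sobriety.

Let $K\subseteq Y'$ be compact and let $\delta(K)\subseteq Y'$. Put
\[
 H'=\down\{f(m):m\in M_\delta,\ f(m)<z\},\qquad C_\delta=(f\circ\delta)^{-1}(H').
\]
Then $\delta(K\cap C_\delta)$ is a compact subset of the good set $Y\cap f^{-1}(H')$, so it is tame. If $x\in K\setminus C_\delta$ and $\delta(x)\leq m\leq x$ with $m\in M_\delta$, then
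\[
 f(\delta(x))\leq f(m)\leq f(x)\leq z
\]
forces $f(m)=f(x)=z$. Therefore $K\setminus C_\delta\subseteq f^{-1}(z)\cap\up M'$, where $M'=M_\delta\cap f^{-1}(z)$.

The set $f^{-1}(z)\cap\up M'$ is tame. Indeed, a requirement $(V,u)$ whose set intersects it has $u\ll z$, so finitely many requirements are met on it by a constant $w\ll z$. This constant is $\prec f$, because $\up M'$ is a compact subset of $f^{-1}(\Up w)$. By Lemma~\ref{lem:glue}, $K$ is tame. So $Y'$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{thm:small}
If $D$ is an FS-domain and $E$ is a domain with $|E|<\mathfrak c$, then $[D\to E]$ is continuous. Consequently, the least cardinality of a test domain is $\mathfrak c$, and $T$ attains it.
\end{theorem}

\begin{proof}
Suppose that some $f\in[D\to E]$ is not tame. As $D$ is compact, $D$ is bad.

Let $Y=O\cap C$ be any bad set, and let $K\subseteq Y$ be compact and not tame. Choose a finite $G\subseteq O$ with $K\subseteq O':=\bigcup_{a\in G}\Up a$. Then $O'\cap C$ is bad and lies in the Lawson-closed subset $\up G\cap C$ of $Y$.

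Combining this with Lemma~\ref{lem:split}, we obtain bad sets $Y_s$ and Lawson-closed sets $L_s$, indexed by the finite binary words $s$, such that
\[
 Y_s\supseteq L_s\supseteq Y_{s0}\cup Y_{s1},\qquad f(Y_{s0})\cap f(Y_{s1})=\varnothing .
\]
Bad sets are nonempty and $D$ is Lawson compact. Hence the sets along each infinite branch have a common point. Points obtained from different branches have different images, so $|E|\geq\mathfrak c$, a contradiction. Lemma~\ref{lem:tame} now gives the first assertion.

Taking $D=\Disc$ shows that every test domain has at least $\mathfrak c$ elements. The test domain $T$ has at most $\mathfrak c$ elements, because $P$ is countable.
\end{proof}

\subsection{Lawson-compact test domains}

The \emph{dominating number} $\mathfrak d$ is the least cardinality of a dominating subset of $\N^\N$. It satisfies $\aleph_1\leq\mathfrak d\leq\mathfrak c$. Given fewer than $\mathfrak d$ functions in $\N^\N$, there is one function that exceeds each of them infinitely often \cite[Section~2]{Blass}.

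Our lower bound uses finite posets in which each nonminimal element $w$ has exactly two lower covers $w_1,w_2$. A monotone map $g$ on such a poset is \emph{lazy} if $g(w)=\max\{g(w_1),g(w_2)\}$ whenever $g(w_1)$ and $g(w_2)$ are comparable.

\begin{lemma}\label{lem:W}
For every $N\geq2$ there is a finite poset $W_N$ of this kind, with exactly $N$ minimal and exactly two maximal elements, such that every lazy map identifying two minimal elements also identifies the two maximal elements.
\end{lemma}

\begin{proof}
Start with an antichain of $N$ points. Above each of its two-element subsets put a pair of new elements. The maximal elements are now partitioned into pairs. A lazy map that identifies two minimal elements identifies the members of one of these pairs.

As long as there are two pairs $\{s,t\}$ and $\{s',t'\}$, add five elements: $u$ covering $s,s'$; then $v$ covering $u,t$ and $v'$ covering $u,t'$; and finally $s''$ and $t''$, each covering $v,v'$. Replace the two pairs by $\{s'',t''\}$. If $g$ is lazy and $g(s)=g(t)$, then $g(t)\leq g(u)$, so $g(v)=g(u)\leq g(v')$ and $g(s'')=g(t'')=g(v')$. The case $g(s')=g(t')$ is symmetric. The process stops when one pair remains.
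\end{proof}

\begin{proposition}\label{prop:d}
For every Lawson-compact domain $E$ of weight less than $\mathfrak d$, there is a countable pointed Lawson-compact algebraic domain $D$ that is not an RB-domain, but for which $[D\to E]$ is continuous.
\end{proposition}

\begin{proof}
Let $B$ be a basis of $E$ with $|B|<\mathfrak d$, and put $\Pi=\{(b,b')\in B^2:b\ll b'\}$. Let $\pi_i=(b_i,b_i')\in\Pi$ for $i=1,2$. Each point of the compact set $\up b_1'\cap\up b_2'$ lies in $\Up c'$ for some $(c,c')\in\Pi$ with $c\geq b_1,b_2$. Fix a finite set $J(\pi_1,\pi_2)$ of such pairs for which the sets $\Up c'$ cover $\up b_1'\cap\up b_2'$. For finite $A\subseteq\Pi$, put
\[
 \Gamma(A)=A\cup\bigcup_{\pi_1,\pi_2\in A}J(\pi_1,\pi_2).
\]
Define finite sets $A_i$ and numbers $\nu_A(i)$ by
\[
 A_0=A,\qquad \nu_A(i)=|\Gamma(A_i)|,\qquad A_{i+1}=\Gamma^{\,l_i}(A_i),
 \quad\text{where } l_i=\max\{|W_N|:2\leq N\leq\nu_A(i)+2\}.
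\]
There are fewer than $\mathfrak d$ pairs $(A,k)$ with $A\subseteq\Pi$ finite and $k\in\N$. Hence there are integers $N_m\geq2$ such that
\begin{equation}\label{eq:escape}
 \text{for all }A\text{ and }k\text{ there is }i\text{ with }N_{k+i}>\nu_A(i).
\end{equation}

Let $D$ be the ordinal sum
\[
 \{\bot\}\oplus W_{N_0}\oplus W_{N_1}\oplus\cdots\oplus\{\top\}.
\]
Let $D_k$ be the finite lower set consisting of $\bot$ and the first $k$ blocks. Then $D\cong\Idl(D\setminus\{\top\})$, and $D$ is Lawson compact by Proposition~\ref{prop:facts}(ii). Every $w\neq\top$ outside $D_1$ has exactly two lower covers. So, by induction, a monotone map below $\id_D$ that fixes $D_1$ pointwise fixes every $w\neq\top$, and is not a deflation. Since $D_1$ is a finite set of compact elements, $D$ is not an RB-domain.

Let $R$ be a finite set of requirements for $f\in[D\to E]$. Choose $k\geq1$ such that each $(V,u)\in R$ satisfies $V\subseteq\up(D_k\cap f^{-1}(\Up u))$. We define pairs
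\[
 \pi(w)=(g(w),g'(w))\in\Pi\qquad(w\neq\top)
\]
with $g$ monotone and $g'(w)\leq f(w)$. On $D_k$, proceed along a linear extension. Using the directedness of $B\cap\Down f(w)$, arrange also that $g(w)\geq u$ whenever $(V,u)\in R$ and $u\ll f(w)$. Outside $D_k$, let $w_1,w_2$ be the lower covers of $w$. If $g(w_1)$ and $g(w_2)$ are comparable, copy the pair of a cover with the larger value of $g$. Otherwise choose $\pi(w)\in J(\pi(w_1),\pi(w_2))$ with $g'(w)\leq f(w)$. This is possible because $f(w)\geq g'(w_1),g'(w_2)$.

Put $A=\pi(D_k)$, and take the least $i$ as in \eqref{eq:escape}. For $j<i$ we have $|W_{N_{k+j}}|\leq l_j$, so induction gives $\pi(D_{k+i})\subseteq A_i$. The pairs of the $N_{k+i}$ minimal elements of the next block therefore lie in $\Gamma(A_i)$, and two of them coincide. By Lemma~\ref{lem:W}, $g$ has the same value $c$ at both maximal elements of that block. It then equals $c$ on all later blocks. Put $g(\top)=c$.

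The map $g$ is continuous, has finite image and meets $R$. Its fibre over $u$ lies in $\up(g^{-1}(u)\cap D_{k+i+1})$, a compact open subset of $f^{-1}(\Up u)$. Thus $g\prec f$. So every $f$ is tame, and $[D\to E]$ is continuous.
\end{proof}

\begin{theorem}\label{thm:d}
The least weight of a Lawson-compact test domain is $\mathfrak d$. It is attained by an algebraic domain that can replace $T$ in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:d} gives the lower bound. Let $\Phi$ be dominating with $|\Phi|=\mathfrak d$, and put
\[
 Z=\Lambda\times\prod_{\varphi\in\Phi}T_\varphi .
\]
As the domains $T_\varphi$ are pointed, $Z$ is algebraic. Its compact elements are the tuples of compact elements with $\bot$ in almost all coordinates, and there are $\mathfrak d$ of them. The criterion of Proposition~\ref{prop:facts}(ii) holds in each factor, and hence in $Z$. Every factor is a retract of $Z$. So Proposition~\ref{prop:criterion} applies, and the proof of Theorem~\ref{thm:main} works with $Z$ in place of $T$.
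\end{proof}

\section{Function spaces into FS-domains}\label{sec:dual}

We now exchange the roles of source and target. The coding of Lemma~\ref{lem:code} is used this time to build a source.

\begin{lemma}\label{lem:bounded}
Let $E$ be a domain such that $[D\to E]$ is continuous for every countably based Lawson-compact algebraic domain $D$. If $X$ is stable and the image of $f\in[X\to E]$ has an upper bound $t$, then $f$ is tame.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:code} and~\ref{lem:branch} to a finite set $R$ of requirements. The sets $O_q$ are nonempty, so $e(q)\leq t$ for all $q$. Put $F_n(x)=F(x)\cap P_{\leq n}$ and $\mathcal S_n=\{F_n(x):x\in X\}$, a finite set. Enlarge $Q$ to a poset $Q'$ by adding new points $[n,S]$ for $n\in\N$ and $S\in\mathcal S_n$, with
\[
 q\leq[n,S]\iff q\in S,\qquad [n,S]\leq[n,S']\iff S\subseteq S',
\]
and no other new comparabilities.

A set containing a new point has finitely many upper bounds. Let $A\subseteq Q\cap P_{\leq k}$. By Lemma~\ref{lem:P}(i), every upper bound of $A$ in $Q$ lies above one in the finite set $Q\cap P_{\leq k+1}$. The same holds for every upper bound $[n,F_n(x)]$ with $n>k$, because $F(x)$ is an ideal. Only finitely many new points have $n\leq k$. Hence $D=\Idl(Q')$ is Lawson compact. So the dcpo of monotone maps $Q'\to E$, which is isomorphic to $[D\to E]$, is continuous.

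Extend $e$ to $\hat e:Q'\to E$ by giving all new points the value $t$. Choose $\gamma\ll\hat e$ such that $u\leq\gamma(p)$ whenever $(V,u)\in R$, $p\in Q_0$ and $u\ll e(p)$. We claim that, for some $n$,
\begin{equation}\label{eq:bound}
 \gamma([n,S])\leq e(q)\quad\text{for all }S\in\mathcal S_n\text{ and all upper bounds }q\in Q\text{ of }S.
\end{equation}
Otherwise choose a counterexample $S_n,q_n$ for each $n$. Let $\hat e_j$ take the value $e(q_n)$ at $[n,S]$ when $n\geq j$ and $S\subseteq S_n$, and let it agree with $\hat e$ elsewhere. These maps are monotone and increase to $\hat e$. Thus $\gamma\leq\hat e_j$ for some $j$. This gives $\gamma([j,S_j])\leq e(q_j)$, a contradiction.

With $n$ as in \eqref{eq:bound}, put $g(x)=\gamma([n,F_n(x)])$. This map is continuous with finite image, and it meets $R$ by Lemma~\ref{lem:code}(ii). For each $x$, Lemma~\ref{lem:P}(i) gives an upper bound $q\in F_{n+1}(x)$ of $F_n(x)$. Then
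\[
 x\in O_q\ll f^{-1}(\Up e(q))\subseteq f^{-1}(\Up g(x)).
\]
Only finitely many $q$ occur here, so $g\prec f$.
\end{proof}

\begin{theorem}\label{thm:dual}
A Lawson-compact domain $E$ is an RB-domain if and only if $[D\to E]$ is continuous for every Lawson-compact domain $D$. If $E$ is an FS-domain, it suffices to consider countably based algebraic $D$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:facts}(v). For sufficiency, fix $t\in E$ and put $U=E\setminus\down t$. By Lemma~\ref{lem:bounded}, the map $\tau_t:E\to E$ is tame. For $u\ll t$ we have $\tau_t^{-1}(\Up u)=\Up u\cup U$. An open set way below this union lies in $V\cup U'$ for some $V\ll\Up u$ and $U'\ll U$. All values of a map $g\prec\tau_t$ are way below $t$. Therefore
\begin{equation}\label{eq:local}
 g\prec\tau_t\quad\Longrightarrow\quad g|_{E\setminus U'}\prec\id_E\ \text{ for some }U'\ll U.
\end{equation}
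A requirement $(V,u)$ for $\id_E$ with $V\cap\down t\neq\varnothing$ has $u\ll t$, so it is also a requirement for $\tau_t$. Hence \eqref{eq:local} shows that $\down t$ is tame for $\id_E$.

Suppose first that $E$ is an FS-domain, and use Section~\ref{sec:size} with $f=\id_E$. By Lemma~\ref{lem:good}(ii), each $\down M_\delta$ is good, so its compact subset $\delta(E)$ is tame. Lemma~\ref{lem:glue} with $K=C_\delta=E$ shows that $\id_E$ is tame. Thus $E$ is an RB-domain. So far only countably based algebraic sources have been used.

It remains to show that $E$ is an FS-domain when $[E\to E]$ is also continuous. For fixed $t$, consider all pairs $(g,U')$ such that $g\prec\tau_t$, $U'\ll U$, and $g\leq\id_E$ outside $U'$. Let $k_{g,U'}$ be the identity on $U'$ and $g$ elsewhere. It is continuous, since the inverse image of an open set $G$ is $G\cap(g^{-1}(G)\cup U')$. By \eqref{eq:local}, every $g\prec\tau_t$ occurs in such a pair, and $U'$ can always be enlarged. Together with Lemma~\ref{lem:tame}, this shows that the maps $k_{g,U'}$ form a directed family with supremum $\id_E$.

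Now let $h\ll\id_E$. For each $t$ there is a pair $(g_t,U'_t)$ with $h\leq g_t\leq\id_E$ on $E\setminus U'_t$. By Proposition~\ref{prop:facts}(i), $E\setminus U'_t$ is a Lawson neighbourhood of $t$. Finitely many of these sets cover $E$, and the values of the corresponding maps $g_t$ form a finite separating set for $h$. Since $\Down\id_E$ is directed with supremum $\id_E$, the domain $E$ is an FS-domain.
\end{proof}

\begin{corollary}
There is a countably based Lawson-compact, hence coherent, algebraic domain $D$ such that $[D\to\Disc]$ is not continuous.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:dual} with Proposition~\ref{prop:facts}(iv).
\end{proof}

The sources in Proposition~\ref{prop:d} are not FS-domains, and those in Lemma~\ref{lem:bounded} depend on the target. We therefore close with two questions that we have not settled.

\begin{question}
Is there a countably based Lawson-compact domain $Z$ such that every FS-domain $D$ with $[D\to Z]$ continuous is an RB-domain?
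\end{question}

\begin{question}
What is the least weight of a Lawson-compact domain $S$ such that every FS-domain $E$ with $[S\to E]$ continuous is an RB-domain?
\end{question}

\begin{thebibliography}{99}

\bibitem{AJ} S. Abramsky, A. Jung, Domain theory, in: Handbook of Logic in Computer Science, vol.~3, Clarendon Press, 1994, pp.~1--168.

\bibitem{AG} D.F. Addis, J.H. Gresham, A class of infinite-dimensional spaces. Part~I: Dimension theory and Alexandroff's problem, Fund. Math. 101 (1978) 195--205.

\bibitem{Blass} A. Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, Springer, 2010, pp.~395--489.

\bibitem{Chen} Y. Chen, A function space characterization of RB-domains, arXiv preprint, September 2026.

\bibitem{CKL} Y. Chen, H. Kou, Z. Lyu, preprint proving that the planar closed-disk domain is not an RB-domain (Theorem~5.6), 2026.

\bibitem{G} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

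\bibitem{Haver} W.E. Haver, A covering property for metric spaces, in: Lecture Notes in Math. 375, Springer, 1974, pp.~108--113.

\bibitem{HLZZ} H. He, Q. Li, C. Zhou, X. Zhou, Meet-continuity of Scott function spaces, arXiv:2611.36785, 2026.

\bibitem{JJL} X. Jia, A. Jung, Q. Li, A dichotomy result for locally compact sober dcpos, Houston J. Math. 45 (2019).

\bibitem{Jung} A. Jung, The classification of continuous domains, in: Proc. 5th IEEE Symposium on Logic in Computer Science, 1990, pp.~35--40.

\bibitem{LX} J.D. Lawson, L. Xu, When does the class $[\mathcal A\to\mathcal B]$ consist of continuous domains?, Topology Appl. 130 (2003) 91--97.

\bibitem{LL} W. Luan, Q. Li, Function spaces, web spaces, and Lawson-compactness in domain theory, arXiv:2609.11671, 2026.

\bibitem{SHXZ} C. Shen, W.K. Ho, X. Xi, D. Zhao, Scott function spaces under one-sided FS assumptions: counterexamples, positive results, and new directions, arXiv:2607.25832, 2026.

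\bibitem{Usp} V.V. Uspenskij, A selection theorem for $C$-spaces, Topology Appl. 85 (1998) 351--374.

\bibitem{XXL} X. Xi, L. Xu, J.D. Lawson, Function spaces from coherent continuous domains to RB-domains, Topology Appl. 206 (2016) 148--157.

\end{thebibliography}

\end{document}
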